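\documentclass[a4paper,12pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\nm}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The exact price of adaptation among arbitrary estimators of a sparse normal mean vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many estimators of a sparse normal mean vector are available, and none is best at every parameter value. We determine what it costs to do as well as the best of them. Given any $M$ estimators, with no condition beyond measurability, there is an admissible generalized Bayes estimator whose risk, at every $s$-sparse vector in $\RR^n$, exceeds the smallest of their risks by at most order $\sqrt\rho\log M$, where $\rho=2s\log(n/s)$ is the asymptotic minimax risk. As $n/s\to\infty$ and $M\to\infty$, the unavoidable excess for the worst collection is asymptotic to $\rho\{2\Phi(\log M/(2\sqrt\rho))-1\}$. Adaptation is therefore free to first order exactly when $\log M=o(\sqrt\rho)$. We obtain a similar formula without sparsity, and an oracle inequality with leading constant one that holds at all sparsity levels at once. For large $n$, the combined estimator can also be made to dominate the maximum likelihood estimator. The estimators solve convex programs; no efficient algorithm is claimed.
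\end{abstract}

\section{Introduction}
\label{S:intro}

A high-dimensional estimator is usually built for one kind of structure, and the statistician rarely knows which kind is present. The standard setting for studying this difficulty is the normal means model. We observe $X=\theta+Z$, with $Z\sim\nm(0,I_n)$, and judge an estimator $\delta$ by its risk $R(\theta,\delta)=\E_\theta\|\delta(X)-\theta\|^2$. Let $\Theta_s$ be the set of vectors with at most $s$ non-zero entries. When $s\ge1$ and $n/s\to\infty$, the minimax risk over $\Theta_s$ is asymptotic to $2s\log(n/s)$ \citep{dhhs}. Procedures designed to work without knowing $s$ include false discovery rate thresholding \citep{abdj}, two-groups priors \citep{js,cv}, and the horseshoe \citep{cps}.

\citet{mw} added an empirical Bayes posterior mean to this list and showed that it attains the minimax rate. Their comparisons raise a broader question. The best method in their simulations changes with the signal strength. They also distinguish methods with minimax guarantees from methods supported by numerical evidence, such as that of \citet{km}; see also \citet{koenker}. Must one choose? That is, given several estimators, is there a single one that is essentially as good as the best of them at every $\theta$?

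The answer is known for special collections. An excess risk of order $\log M$ is attainable for $M$ projections \citep{lb} and for affine estimators under suitable conditions \citep{ds,bellec}. \citet{bz} compare Lipschitz estimators through unbiased risk estimates. Nonparametric empirical Bayes methods compete with the rules that apply one fixed function to every coordinate \citep{jz,cw,ik}. For arbitrary estimators, there are two main approaches. \citet{bgh} obtain a bound with a leading constant larger than one and a term that measures how well the candidates are approximated by given linear spaces. \citet{nemirovski} splits $X$ into two independent, noisier copies, so that the benchmark becomes the risk of the candidates at a higher noise level; the same change of target occurs in the risk estimates of \citet{olt}. Neither approach gives a bound with leading constant one against the actual risks of arbitrary candidates.

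Here we solve the problem for arbitrary candidates. Define the \emph{price of adaptation} on $\Theta\subseteq\RR^n$ as
\begin{equation}
\label{eq:price}
\Delta(\Theta,M)=\sup_{\delta_1,\ldots,\delta_M}\ \inf_\delta\ \sup_{\theta\in\Theta}\Bigl\{R(\theta,\delta)-\min_{j\le M}R(\theta,\delta_j)\Bigr\}.
\end{equation}
All estimators are measurable maps, and points at which the minimum is infinite are ignored. We prove that, as $M\to\infty$,
\begin{align*}
\Delta(\Theta_s,M)&\sim\rho\Bigl\{2\Phi\Bigl(\frac{\log M}{2\sqrt\rho}\Bigr)-1\Bigr\},\qquad \rho=2s\log(n/s),&& n/s\to\infty,\\
\Delta(\RR^n,M)&\sim n\Bigl\{2\Phi\Bigl(\frac{\log M}{\sqrt{2n}}\Bigr)-1\Bigr\},&& n\to\infty,
\end{align*}
where $\Phi$ is the standard normal distribution function. Thus the price is negligible when $\log M$ is small compared with the \emph{square root} of the minimax risk. When $\log M$ is large compared with that square root, the price is the whole minimax risk.

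Section~\ref{S:model} expresses the price through a hierarchical Bayes model. Section~\ref{S:theory} gives the theory. Its starting point is an identity that turns the cost of not knowing the right prior into a covariance with a log posterior probability. From this we derive an oracle inequality with explicit constants (Theorem~\ref{thm:oracle}) and the two formulas above (Theorem~\ref{thm:price}). We then show that the combined estimator can be chosen to improve on $X$ at every $\theta$ (Theorem~\ref{thm:dominate}). Section~\ref{S:comp} discusses computation and gives an example in which two estimators with vanishing risks cannot be combined at bounded cost. Section~\ref{S:discuss} lists some open questions.

\section{A hierarchical Bayes model}
\label{S:model}

Let $\Pi$ be a finitely supported distribution for a pair $(\theta,J)$, where $J$ is a label, and let $X=\theta+Z$ with $Z$ independent of $(\theta,J)$. For each label of positive probability, put
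\[
p_j(x)=\prob(J=j\mid X=x),\qquad \ell_j=-\log p_j,\qquad m_j(x)=\E(\theta\mid X=x,J=j).
\]
The posterior mean is $m=\sum_jp_jm_j$, which has the multiple shrinkage form of \citet{george}. We write $m$, $m_J$ and $\ell$ for $m(X)$, $m_J(X)$ and $\ell_J(X)$. Differentiating the mixture densities gives
\begin{equation}
\label{eq:grad}
\nabla\ell_j=m-m_j,
\end{equation}
a bounded function. Let $\pi$ be the marginal prior for $\theta$ and $B(\pi)$ its Bayes risk. Orthogonality gives
\begin{equation}
\label{eq:gap}
B(\pi)=\E\|\theta-m_J\|^2+\Gamma(\Pi),\qquad \Gamma(\Pi)=\E\|m_J-m\|^2 .
\end{equation}
So $\Gamma(\Pi)$ is the Bayes cost of not being told the label. The following version of the minimax theorem \citep{wald} transfers bounds on $\Gamma$ to the frequentist problem.

\begin{lem}
\label{lem:dual}
\emph{(i)} Let $r:\RR^n\to[0,\infty]$ satisfy $B(\pi)\le\int r\,d\pi$ for every finitely supported $\pi$. Then there is an admissible estimator $\delta$ with $R(\theta,\delta)\le r(\theta)$ for all $\theta$.

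\emph{(ii)} $\Delta(\Theta,M)=\sup\Gamma(\Pi)$, where the supremum is over finitely supported $\Pi$ on $\Theta\times\{1,\ldots,M\}$.
\end{lem}

\begin{proof}
(i) We may assume that $r(\theta_0)<\infty$ for some $\theta_0$. Let $F$ be a finite subset of $\{r<\infty\}$ and let $\eps>0$. The vectors in $\RR^F$ that lie above some risk vector form a convex, upward closed set. If $r+\eps$ were outside it, a separating hyperplane would give a prior $\pi$ on $F$ with $\int r\,d\pi+\eps\le B(\pi)$, contrary to the hypothesis. So some estimator has risk at most $r+\eps$ on $F$.

Now work in $L^2(\prob_{\theta_0};\RR^n)$. Each set $\{\delta:R(\theta,\delta)\le r(\theta)+\eps\}$ is convex. It is closed by Fatou's lemma, because the laws $\prob_\theta$ are mutually absolutely continuous, and hence it is weakly closed. For $\theta=\theta_0$ it is weakly compact. By the finite intersection property, the closed convex set $\{\delta:R(\cdot,\delta)\le r\}$ is non-empty. It has a unique element minimizing $R(\theta_0,\delta)$. An estimator that is everywhere at least as good lies in the same set, and so equals this element almost everywhere. This proves admissibility.

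(ii) Given $\Pi$, take $\delta_j=m_j$ for the labels that occur. For every $\delta$, the inner supremum in \eqref{eq:price} is at least $\E\{R(\theta,\delta)-R(\theta,m_J)\}\ge\Gamma(\Pi)$. Conversely, given $\delta_1,\ldots,\delta_M$, put $r=\min_jR(\cdot,\delta_j)+\sup\Gamma$ on $\Theta$ and $r=\infty$ elsewhere. For a prior $\pi$ on $\{r<\infty\}$, let $J$ be the minimizing index. Since $\E\|\theta-m_J\|^2\le\E R(\theta,\delta_J)$, \eqref{eq:gap} gives $B(\pi)\le\int r\,d\pi$, and (i) applies.
\end{proof}

Every admissible estimator in this model agrees almost everywhere with the posterior mean under a possibly improper prior \citep{brown}. The admissible estimators below are therefore generalized Bayes rules. Note also that $\Delta(\Theta,M)$ is non-decreasing in $M$. Combining candidates first within groups and then across groups shows that
\begin{equation}
\label{eq:subadd}
\Delta(\Theta,M^i)\le i\,\Delta(\Theta,M),\qquad i=1,2,\ldots
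\end{equation}

\section{Risk bounds and asymptotics}
\label{S:theory}

\subsection{An integration-by-parts perspective}

Let $c=c(X,W)$ be an estimator, which may use an independent random variable $W$, and let $g=g_\theta(X,W)$ be real-valued. We call $(c,g)$ a \emph{pilot} on $\Theta$ if, for each $\theta\in\Theta$, both are square integrable and
\begin{equation}
\label{eq:pilot}
\E_\theta\ip{\nabla f(X)}{c-\theta}=\E_\theta\{f(X)\,g\}
\end{equation}
for all $C^1$ functions $f$ with bounded gradient. Taking $f\equiv1$ shows that $\E_\theta g=0$. We use two constructions.

First, if $c=c(X)$ is Lipschitz, then Gaussian integration by parts \citep{stein} gives \eqref{eq:pilot} with
\begin{equation}
\label{eq:lip}
g=\ip{Z}{c-\theta}-\operatorname{div}c .
\end{equation}
Second, let $\tilde\theta$ be any estimator for which
\begin{equation}
\label{eq:v}
v(\theta)=2\,\E\|\tilde\theta(\theta+\sqrt2Z)-\theta\|^2
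\end{equation}
is finite. With $W\sim\nm(0,I_n)$, put $c=\tilde\theta(X+W)$ and $g=\ip{Z-W}{c-\theta}$. The vectors $Z+W$ and $Z-W$ are independent $\nm(0,2I_n)$, and $X-\theta$ is their average. Integrating by parts in $Z-W$ gives \eqref{eq:pilot}, and $\E_\theta g^2=v(\theta)$. The splitting is that of \citet{nemirovski}, and one half of the data is used to shift the other in the sample amplification of \citet{axelrod}. Here the splitting is applied only to the pilot, never to the candidates.

\begin{lem}
\label{lem:identity}
Let $(c,g)$ be a pilot on a set containing the support of $\pi$. Then
\begin{equation}
\label{eq:identity}
\Gamma(\Pi)=\E(\ell g).
\end{equation}
More generally, let $k:[0,\infty)\to[0,1]$ be continuous and $K(u)=\int_0^uk$. Then
\begin{align}
\E\{k(\ell)\|m_J-m\|^2\}&\le\E\{K(\ell)g\}+\tfrac12\E|g|,\label{eq:first}\\
\E\{k(\ell)\|m_J-m\|^2\}&\le\E\{k(\ell)\|c-\theta\|^2\}+\E|g|.\label{eq:second}
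\end{align}
\end{lem}

\begin{proof}
Let $Q=\E\{k(\ell)\ip{m-m_J}{c-m}\}$, and define
\[
\Psi(x)=-\sum_j\int_{\ell_j(x)}^\infty e^{-u}k(u)\,du .
\]
Since $\sum_je^{-\ell_j}=1$, we have $-1\le\Psi\le0$. By \eqref{eq:grad}, $\nabla\Psi=\sum_jp_jk(\ell_j)(m-m_j)$. Conditioning on $(X,W)$ and then using \eqref{eq:pilot},
\[
Q=\E\ip{\nabla\Psi}{c-m}=\E\ip{\nabla\Psi}{c-\theta}=\E(\Psi g).
\]
As $\E g=0$, it follows that $|Q|\le\frac12\E|g|$. If $k\equiv1$, then $\Psi$ is constant and $Q=0$.

Next, apply \eqref{eq:pilot} to $f=K\circ\ell_J$, conditionally on $(\theta,J)$. Then replace $\theta$ by its conditional mean $m_J$ given $(X,W,J)$. This yields
\[
\E\{K(\ell)g\}=\E\{k(\ell)\ip{m-m_J}{c-m_J}\}=\E\{k(\ell)\|m_J-m\|^2\}+Q,
\]
which proves \eqref{eq:identity} and \eqref{eq:first}. Finally,
\[
\|m_J-m\|^2+2\ip{m-m_J}{c-m}\le\|c-m_J\|^2\le\E(\|c-\theta\|^2\mid X,W,J).
\]
Multiplying by $k(\ell)$ and taking expectations gives \eqref{eq:second}.
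\end{proof}

The left side of \eqref{eq:identity} is the mean squared gradient of $\ell_J$. The right side involves only its value, and this is easy to control. If $w_j>0$ and $\sum_jw_j\le1$, then for $u\ge0$,
\begin{equation}
\label{eq:tail}
\prob\{\ell>\log(1/w_J)+u\}=\E\sum_jp_j1\{p_j<w_je^{-u}\}\le e^{-u}.
\end{equation}

\subsection{An oracle inequality}

Our first theorem allows countably many candidates, and its constants do not depend on the dimension.

\begin{thm}
\label{thm:oracle}
Let $\delta_1,\delta_2,\ldots$ be arbitrary estimators, with weights $w_j>0$ such that $\sum_jw_j\le1$. Let $v$ be as in \eqref{eq:v}. There is an admissible estimator $\delta$ such that, for all $\theta\in\RR^n$ and all $j$,
\[
R(\theta,\delta)\le R(\theta,\delta_j)+\tfrac12\sqrt{v(\theta)}\,\bigl\{\log(1/w_j)+\log(1+v(\theta))+2\bigr\}+2 .
\]
\end{thm}

\begin{proof}
Fix $\Pi$ and use the second pilot. Write $v=v(\theta)$, $a=\log(1+v)$ and $\xi=\{\ell-\log(1/w_J)\}_+$. By \eqref{eq:tail}, $\E e^{\xi/2}\le2$. Since $x_+\le(4/e)e^{x/4}$,
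\[
(\xi-a)_+\,g_+\le(2/e)\,(e^{\xi/2}+e^{-a/2}g^2).
\]
Given $(\theta,J)$, the mean of $g_+$ is at most $\frac12\sqrt v$, and that of $e^{-a/2}g^2$ is at most $\sqrt v$. Also $0\le\ell\le\log(1/w_J)+a+(\xi-a)_+$. Hence \eqref{eq:identity} gives
\[
\Gamma(\Pi)\le\E(\ell g_+)\le\E\bigl[\tfrac12\sqrt v\,\{\log(1/w_J)+a+2\}\bigr]+2 .
\]
Let $r(\theta)$ be the infimum over $j$ of the right side in the theorem. Given a finitely supported $\pi$ on $\{r<\infty\}$, let $J=J(\theta)$ attain this infimum to within $\eps$. The last display and \eqref{eq:gap} give $B(\pi)\le\int r\,d\pi+\eps$. Let $\eps\to0$ and apply Lemma~\ref{lem:dual}(i).
\end{proof}

To specialize to sparse vectors, let $\tilde\theta$ be the exponentially weighted mixture of coordinate projections, with prior weight $\omega_S=2^{-|S|-1}\binom n{|S|}^{-1}$ on the support $S$. At noise variance $2$, the inequality of \citet{lb} bounds its risk by
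\[
\min_S\bigl\{\|\theta_{S^c}\|^2+2|S|+8\log(1/\omega_S)\bigr\}.
\]
Put $\nu_s=s\log(en/s)$. Then Theorem~\ref{thm:oracle} gives one estimator $\delta$ such that, for an absolute constant $C$,
\begin{equation}
\label{eq:sparse}
R(\theta,\delta)\le R(\theta,\delta_j)+C\sqrt{\nu_s}\,\{\log(1/w_j)+\log(1+\nu_s)\}
\end{equation}
for all $j$, all $1\le s\le n$ and all $\theta\in\Theta_s$.

\begin{remark}
Take as candidates the Martin--Walker, Koenker--Mizera and horseshoe estimators, together with any fixed number of others. By \eqref{eq:sparse}, one admissible estimator matches the best of them at each $s$-sparse vector, up to $O(\sqrt{\nu_s}\log(1+\nu_s))$. Nothing needs to be proved about the candidates. They may be discontinuous, tuned on the data, or defined by an algorithm that is stopped early.
\end{remark}

\subsection{Upper bound on the price}

To get the exact constant, we combine \eqref{eq:first} and \eqref{eq:second}. Throughout, $H=\log M$ with $M\ge2$, and $G$ is a standard normal variable.

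\begin{lem}
\label{lem:upper}
Let $\rho,\sigma,\eps>0$. Suppose there is a pilot such that, for all $\theta\in\Theta$ and $t\in\RR$,
\begin{equation}
\label{eq:cond}
\E_\theta(\|c-\theta\|^2-\rho)_+\le\eps\rho,\quad
\E_\theta(g-t)_+\le\E(\sigma G-t)_++\eps\sigma,\quad
\E_\theta g^2\le2\sigma^2 .
\end{equation}
Then, with $b=\sigma H/(2\rho)$,
\[
\Delta(\Theta,M)\le(1+6\eps)\,\rho\{2\Phi(b)-1\}+5\sigma .
\]
\end{lem}

\begin{proof}
For $u\in[0,H]$, put $x(u)=\sigma(u-H/2)/\rho\in[-b,b]$ and $k(u)=\exp\{(x(u)^2-b^2)/2\}$. For $u>H$, put $k(u)=1$. Apply \eqref{eq:first} to $k$ and \eqref{eq:second} to $1-k$, and add. Since $1-k\le\min(1,b)$,
\begin{equation}
\label{eq:add}
\Gamma(\Pi)\le\E\bigl[K(\ell)g+\rho\{1-k(\ell)\}\bigr]+\eps\rho\min(1,b)+\tfrac32\E|g| .
\end{equation}
Define
\[
\Lambda(t)=\max_{0\le u\le H}\bigl[K(u)t+\rho\{1-k(u)\}\bigr].
\]
The bracket in \eqref{eq:add} is at most $\Lambda(g)+(\ell-H)_+g_+$. By \eqref{eq:tail} with $w_j=1/M$, we have $\E(\ell-H)_+^2\le2$, so $\E\{(\ell-H)_+g_+\}\le2\sigma$. Also $\frac32\E|g|\le3\sigma$.

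The function maximized in $\Lambda(t)$ has derivative $k(u)\{t-\sigma x(u)\}$. Its maximizer $u(t)$ is therefore the point at which $x(u)$ equals $t/\sigma$ clipped to $[-b,b]$. So $\Lambda$ is convex, vanishes for $t\le-\sigma b$, and has slope $K(H)$ for $t\ge\sigma b$. It is thus a mixture of the functions $(\,\cdot-t)_+$ with total mass $K(H)$, and \eqref{eq:cond} gives
\[
\E\Lambda(g)\le\E\Lambda(\sigma G)+\eps\sigma K(H).
\]
Here
\[
\sigma K(H)=\rho\int_{-b}^be^{(x^2-b^2)/2}\,dx\le\rho\min(2b,4/b)\le3\rho\min(1,b).
\]
Write $U=u(\sigma G)$. Its derivative in $G$ is $\rho/\sigma$ on $\{|G|<b\}$ and zero elsewhere, and $k(U)=1$ off this event. Integration by parts gives
\[
\E\Lambda(\sigma G)=\rho\,\E\{k(U);|G|<b\}+\rho\,\E\{1-k(U);|G|<b\}=\rho\{2\Phi(b)-1\}.
\]
The terms containing $\eps$ add up to at most $4\eps\rho\min(1,b)$, and $\min(1,b)\le\frac32\{2\Phi(b)-1\}$. Lemma~\ref{lem:dual}(ii) completes the proof.
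\end{proof}

\subsection{Lower bound on the price}

The unfavorable candidates are Bayes rules for random finite priors. The argument uses three ideas from information theory: random codes and their output approximation \citep{hv}, the normal approximation near capacity \citep{izf}, and the relation between information and estimation error. For the last, \citet{gsv} show that, if $\theta$ has finite variance and $Y_t=\sqrt t\,\theta+Z$, then
\begin{equation}
\label{eq:immse}
\frac{d}{dt}I(\theta;Y_t)=\tfrac12\E\|\theta-\E(\theta\mid Y_t)\|^2 .
\end{equation}
In particular, the mutual information $I(\theta;Y_t)$ is concave in $t$.

For a prior $P$ with bounded support, let $f_t$ be the density of $Y_t$. With $\varphi$ the density of $Z$, let $\iota_t=\log\{\varphi(Y_t-\sqrt t\,\theta)/f_t(Y_t)\}$.

\begin{lem}
\label{lem:lower}
Consider a sequence of sets $\Theta$, each closed under multiplication by positive scalars, and priors $P$ on them with bounded support. Suppose there are $\rho>0$, $V\to\infty$ and $A$ with $A/\sqrt V\to\infty$ such that, for each fixed $u\ge0$,
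\begin{equation}
\label{eq:clt}
(\iota_{t(u)}-A)/\sqrt V\to\nm(u,1)\ \text{ in distribution},\qquad t(u)=\exp(2u\sqrt V/\rho).
\end{equation}
Then, for every sequence $M\ge2$ and with $b=H/(2\sqrt V)$,
\[
\Delta(\Theta,M)\ge\{1-o(1)\}\,\rho\{2\Phi(b)-1\}.
\]
\end{lem}

\begin{proof}
Suppose first that $H\to\infty$ and that $b$ is bounded. Let $N=\lceil e^{A-H/2}\rceil$, so that $\log N=A-H/2+o(1)$. Draw $MN$ independent points from $P$ and arrange them in $M$ groups of size $N$. Choose $\theta$ uniformly among these points, and let $J$ be its group. Let $h(t)$ be the conditional entropy of $J$ given $Y_t$ and the points.

Fix the points. Then $I(J;Y_t)=I(\theta;Y_t)-I(\theta;Y_t\mid J)$. By \eqref{eq:immse} and \eqref{eq:gap}, its derivative in $\log t$ is $\frac12\Gamma(\Pi_t)$, where $\Pi_t$ is the law of $(\sqrt t\,\theta,J)$. Lemma~\ref{lem:dual}(ii) bounds this by $\frac12\Delta(\Theta,M)$. Integrating, and averaging over the points, gives
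\begin{equation}
\label{eq:slope}
\Delta(\Theta,M)\ge2\{h(1)-h(t)\}/\log t,\qquad t>1 .
\end{equation}

To evaluate $h$, let $T_N$ be the sum of $\varphi(Y_t-\sqrt t\,\theta')/f_t(Y_t)$ over the points $\theta'$ in group $J$, and let $T_{MN}$ be the sum over all points. Then $h(t)=\E\log T_{MN}-\E\log T_N$. Let $N'$ be either $N$ or $MN$. One term of $T_{N'}$ equals $e^{\iota_t}$, and each of the others has mean one given $(\theta,Y_t)$. Jensen's inequality gives
\[
\E\log T_{N'}\le\E\max(\iota_t,\log N')+\log2 .
\]
In the other direction, $T_{N'}/N'$ is the density of the joint law of the $N'$ points and $Y_t$ with respect to the product of their marginal laws. Hence $\prob(T_{N'}<N'e^{-y})\le e^{-y}$. Together with $T_{N'}\ge e^{\iota_t}$, this gives
\[
\E\log T_{N'}\ge\E\max(\iota_t,\log N')-1 .
\]
Subtracting, we find that
\[
\Bigl|h(t)-\int_{\log N}^{\log N+H}\prob(\iota_t<y)\,dy\Bigr|\le2 .
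\]
The distribution functions in \eqref{eq:clt} converge uniformly, so
\[
h(t(u))=\sqrt V\Bigl\{\int_{-b}^b\Phi(y-u)\,dy+o(b)\Bigr\}.
\]
Use \eqref{eq:slope} with $t=t(u)$ for a fixed $u>0$. Since $\{\Phi(y)-\Phi(y-u)\}/u\ge\Phi'(y)-u$,
\[
\Delta(\Theta,M)\ge\rho\{2\Phi(b)-1-2bu-o(b)\}.
\]
For bounded $b$, the quantity $2\Phi(b)-1$ is of order $b$. Letting $u\to0$ proves the claim in this case.

By passing to subsequences, only two cases remain. If $b\to\infty$, reduce $M$ so that $b$ tends to a constant, use monotonicity in $M$, and then let the constant grow. If $H$ is bounded, apply the first case to $M^i$, where $i\to\infty$ and $i=o(\sqrt V)$. Then use \eqref{eq:subadd} and the fact that $2\Phi(ib)-1\sim i\{2\Phi(b)-1\}$.
\end{proof}

\subsection{The exact price}

The two bounds meet, both with and without sparsity.

\begin{thm}
\label{thm:price}
Consider either of the following cases:
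\begin{itemize}
\item[\emph{(a)}] $\Theta=\Theta_s$, with $s\ge1$, $n/s\to\infty$ and $\rho=\sigma^2=2s\log(n/s)$;
\item[\emph{(b)}] $\Theta=\RR^n$, with $n\to\infty$, $\rho=n$ and $\sigma^2=2n$.
\end{itemize}
Put $F=\rho\{2\Phi(\sigma\log M/(2\rho))-1\}$. Then, uniformly in $M\ge2$,
\[
\{1-o(1)\}F\le\Delta(\Theta,M)\le\{1+o(1)\}F+5\sigma .
\]
In particular, $\Delta(\Theta,M)$ is of order $\min(\rho,\sigma\log M)$, and $\Delta(\Theta,M)\sim F$ if $M\to\infty$.
\end{thm}

\begin{proof}
We check the conditions of Lemmas~\ref{lem:upper} and~\ref{lem:lower}. The last sentence then follows because $F$ is of order $\min(\rho,\sigma\log M)$ and $\rho/\sigma\to\infty$.

\emph{Upper bound in (a).} Let $\lambda=\{2\log(n/s)\}^{1/2}$, and write $[x]$ for $x$ clipped to $[-\lambda,\lambda]$. Use soft thresholding, $c_i=X_i-[X_i]$, with $g$ as in \eqref{eq:lip}. Then
\[
c_i-\theta_i=-[\theta_i]+e_i,\qquad e_i=Z_i-[\theta_i+Z_i]+[\theta_i],\qquad |e_i|\le|Z_i| ,
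\]
and
\[
g=-\sum_i[\theta_i]Z_i+\sum_i\xi_i,\qquad \xi_i=Z_ie_i-1\{|X_i|>\lambda\}.
\]
The $\xi_i$ are independent with mean zero. For every $i$, $\E e_i^2+\E\xi_i^2\le C$. If $\theta_i=0$, then $|e_i|=(|Z_i|-\lambda)_+$, and the normal tail gives $\E e_i^2+\E\xi_i^2\le Ce^{-\lambda^2/2}=Cs/n$. Since $\sum_i[\theta_i]^2\le s\lambda^2=\rho$, it follows that
\[
\E_\theta(\|c-\theta\|^2-\rho)_+\le C's\lambda .
\]
It also follows that $g$ is within $C'\sqrt s$, in $L^2$, of a centered normal variable with variance at most $\rho$. So \eqref{eq:cond} holds with $\eps=O(1/\lambda)$, uniformly on $\Theta_s$.

\emph{Upper bound in (b).} Take $c=X$, so that $\|c-\theta\|^2=\|Z\|^2$ and $g=\|Z\|^2-n$. The variable $g/\sigma$ has unit variance and converges to $G$ in distribution, and hence in the $L^1$-Wasserstein distance. So \eqref{eq:cond} holds with $\eps\to0$.

\emph{Lower bound in (a).} Fix $\gamma\in(0,1)$, and put $L=\lfloor n/s\rfloor$ and $a^2=2(1-\gamma)\log L$. Take $s$ disjoint blocks of $L$ coordinates. Under $P$, independently in each block, one uniformly chosen entry equals $a$; all other entries are zero. Then
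\[
\iota_t=\sqrt t\,\ip Z\theta+\frac{tsa^2}2-\sum_{i=1}^s\log\Lambda_i,\qquad
\Lambda_i=\frac1L\sum_{l\in\text{block }i}e^{\sqrt t\,aY_{t,l}-ta^2/2},
\]
and the $\Lambda_i$ are independent and identically distributed.

We claim that $\E(\log\Lambda_1)^2\le C_\gamma$ for $t\le1+\gamma$. Since $\Lambda_1$ is the likelihood ratio of its block against pure noise, $\prob(\Lambda_1<e^{-y})\le e^{-y}$. This controls the negative part. For the positive part, write $\Lambda_1=e^U+\Lambda'$, where $e^U$ is the term of the chosen entry. Then $\E\Lambda'\le1$, and $U$ is normal with mean at most $-\gamma^2\log L$ and variance at most $2\log L$. The claim follows from $\log\Lambda_1\le\log2+U_++(\log\Lambda')_+$.

Let $D(t)=\E\log\Lambda_1$. This equals $ta^2/2$ minus the mutual information in one block, so it is convex. It is non-negative, vanishes at zero, and is bounded on $[0,1+\gamma]$. It is therefore Lipschitz on $[0,1+\gamma/2]$, with a constant depending only on $\gamma$.

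Put $V=sa^2$, $A=s\{a^2/2-D(1)\}$ and $t=\exp(2u/\sqrt V)$. Then
\[
\sum_i\log\Lambda_i-sD(1)=O_P(\sqrt s)+O(s/\sqrt V)=o_P(\sqrt V).
\]
Moreover, $\ip Z\theta\sim\nm(0,V)$ and $(t-1)V/2=\{u+o(1)\}\sqrt V$. So Lemma~\ref{lem:lower} applies with $V$ in place of $\rho$. Since $V\le\rho$ and $V/\rho\to1-\gamma$, it gives $\Delta(\Theta_s,M)\ge\{1-\gamma-o(1)\}F$. Now let $\gamma\to0$.

\emph{Lower bound in (b).} Let $P$ be uniform on $[-n^2,n^2]^n$, and let $t\to1$. With probability tending to one, every coordinate of $Y_t$ lies in $[-\sqrt t\,n^2,\sqrt t\,n^2]$, at distance at least $\sqrt n/2$ from the endpoints. On this event, $f_t(Y_t)=\{1-o(1)\}(2\sqrt t\,n^2)^{-n}$. Therefore
\[
\iota_t=A+\tfrac n2\log t-\tfrac12(\|Z\|^2-n)+o_P(1),\qquad A=n\log\frac{2n^2}{\sqrt{2\pi e}} .
\]
This is \eqref{eq:clt} with $\rho=n$ and $V=n/2$, and $H/(2\sqrt V)=\sigma H/(2\rho)$.
\end{proof}

\begin{remark}
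If $M\to\infty$ and $\log M=o(\rho/\sigma)$, the price is asymptotic to $\sigma\log M/\sqrt{2\pi}$. This equals $\{s\log(n/s)/\pi\}^{1/2}\log M$ in case (a), and $(n/\pi)^{1/2}\log M$ in case (b). Even for two candidates, the price is of order $\sigma$, whereas it is bounded for two projections.
\end{remark}

\begin{remark}
Suppose that raising the noise variance to $1+\eta$ increases each candidate's risk by only $O(\eta\rho)$. Splitting the data then gives an excess of order $\eta\rho+\eta^{-1}\log M$, which is negligible for a suitable $\eta$ as soon as $\log M=o(\rho)$. Theorem~\ref{thm:price} shows that no method extends this conclusion to arbitrary candidates. For $\sqrt\rho\ll\log M\ll\rho$, their price is $\{1-o(1)\}\rho$.
\end{remark}

\subsection{Domination and asymptotic minimaxity}

A rule tuned for sparsity can be worse than $X$, whose risk is $n$, when $\theta$ is not sparse. Estimators that dominate $X$ and shrink toward coordinate subspaces were given by \citet{george} and \citet{zh}. We show that domination is compatible with \eqref{eq:sparse}, whatever the candidates are.

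\begin{thm}
\label{thm:dominate}
There are absolute constants $n_0$ and $C$ with the following property. For $n\ge n_0$, and any candidates and weights as in Theorem~\ref{thm:oracle}, there is an admissible estimator $\delta$ such that $R(\theta,\delta)<n$ for every $\theta\in\RR^n$, and \eqref{eq:sparse} holds for all $j$, all $1\le s\le10^{-4}n$ and all $\theta\in\Theta_s$.
\end{thm}

\begin{proof}
Let $k=n-\lfloor n/100\rfloor$ and $q=\lfloor10^{-4}n\rfloor$. Let $\tau$ be the $k$th smallest of the $|X_i|$, and let $\psi$ be $X$ with its entries clipped to $[-\tau,\tau]$. We use the truncated James--Stein estimator $\delta_0=X-(k-2)\psi/\|\psi\|^2$ of \citet[Section~6]{stein}. Since $\operatorname{div}(\psi/\|\psi\|^2)=(k-2)/\|\psi\|^2$, its risk is $n-(k-2)^2\E\|\psi\|^{-2}$.

Let $T$ be the squared distance from $X$ to $\Theta_q$, that is, the sum of the $n-q$ smallest $X_i^2$. Let $d$ be the distance from $\theta$ to $\Theta_q$. We have $\|\psi\|^2\le T+q\tau^2$ and $(n-k-q)\tau^2\le T$, so $\|\psi\|^2\le1.02\,T$ for large $n$. Also $\E T\le n+d^2$. Jensen's inequality gives
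\begin{equation}
\label{eq:stein}
R(\theta,\delta_0)\le n-0.95\,n^2/(n+d^2).
\end{equation}

Halve the weights and add $\delta_0$ to the candidates with weight $1/2$. Take the estimator in \eqref{eq:sparse}, and let $\delta'$ be its projection onto the ball with center $X$ and radius $2\sqrt n$. The loss of $\delta'$ is at most $(\|Z\|+2\sqrt n)^2$. Projection can increase the loss only if $\|Z\|>2\sqrt n$, so it adds $o(1)$ to the risk, uniformly in $\theta$. In particular, \eqref{eq:sparse} with $s=n$ gives $R(\theta,\delta')\le R(\theta,\delta_0)+O(\sqrt n\log n)$ for all $\theta$. Define $\delta''=\delta'$ if $T\le1.05n$, and $\delta''=\delta_0$ otherwise.

\emph{Sparse vectors.} If $\theta\in\Theta_q$, then $T>1.05n$ implies $\|Z\|^2>1.05n$, which has exponentially small probability. The loss of $\delta_0$ is at most $2\|Z\|^2+2n^2\tau^{-2}$. Its second moment is $O(n^4)$, because $\prob(\tau\le u)\le2^nu^k$ implies $\E\tau^{-4}=O(1)$. By Cauchy--Schwarz, $R(\theta,\delta'')\le R(\theta,\delta')+o(1)$. So $\delta''$ satisfies \eqref{eq:sparse} for $s\le q$, with a larger $C$.

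\emph{Vectors with $d^2\le n/2$.} By \eqref{eq:stein}, $R(\theta,\delta_0)\le0.37n$. Hence, for large $n$,
\[
R(\theta,\delta'')\le R(\theta,\delta')+R(\theta,\delta_0)\le0.74n+O(\sqrt n\log n)<n .
\]

\emph{Vectors with $d^2>n/2$.} For each set $S$ of size $q$, the variable $\|X_{S^c}\|^2$ is chi-square with $n-q$ degrees of freedom and non-centrality at least $d^2$. A union bound and Chernoff's inequality with parameter $1/10$ give
\[
\prob(T\le1.05n)\le\binom nq e^{0.105n}(1.2)^{-(n-q)/2}e^{-d^2/12}\le e^{0.015n-d^2/12}\le e^{-d^2/20}.
\]
By Cauchy--Schwarz, $R(\theta,\delta'')\le R(\theta,\delta_0)+C'ne^{-d^2/40}$. By \eqref{eq:stein}, this is less than $n$ for large $n$, uniformly over $d^2>n/2$.

Finally, apply Lemma~\ref{lem:dual}(i) with $r=R(\cdot,\delta'')$ to obtain an admissible estimator.
\end{proof}

\begin{remark}
\label{re:all}
Include among the candidates a minimax estimator for each $\Theta_s$, with weight $1/\{2s(s+1)\}$. The maximum risk of $\delta$ over $\Theta_s$ then exceeds the minimax risk by $O(\sqrt{\nu_s}\log(1+\nu_s))$ for $s\le10^{-4}n$. So it is $\{2+o(1)\}s\log(n/s)$ whenever $1\le s=o(n)$. The remaining half of the weight is available for other candidates. Thus one admissible generalized Bayes estimator dominates $X$, is asymptotically minimax with the exact constant at every such sparsity level, and matches any fixed list of competitors up to a lower-order term.
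\end{remark}

\section{Computation and an example}
\label{S:comp}

\subsection{Computational considerations}

The estimator in Lemma~\ref{lem:dual} minimizes the risk at one point subject to the convex constraints $R(\theta,\delta)\le r(\theta)$. When $\theta$ is restricted to a finite set on which $r$ is finite, there is a more concrete description. Maximize the concave function $B(\pi)-\int r\,d\pi$ over priors on that set. The gradient of $B$ at $\pi$ is the risk function of the posterior mean under $\pi$. So, at a maximizer $\pi^\star$, the posterior mean has $R(\theta,\cdot)-r(\theta)\le B(\pi^\star)-\int r\,d\pi^\star\le0$ at every point of the set.

The candidates enter this program only through their risk functions, which can be simulated. However, a fine grid in $\RR^n$ is far too large for the program to be practical. Our upper bounds are existence results, and we report no simulations.

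\subsection{A parity example}

One might hope to remove the pilot from Theorem~\ref{thm:oracle} and bound the excess in terms of the candidates' risks and weights alone. This is impossible.

For large $n$, choose $a\sim(2\log n)^{1/2}$ so that $\mu=ne^{-a^2/2}$ equals $a^{-3/4}$. Divide $\{-a,a\}^n$ into two sets $\Theta^+$ and $\Theta^-$ according to the product of the signs. Let $\delta^\pm$ be the maximum likelihood estimator over $\Theta^\pm$. If $\theta\in\Theta^\pm$, then $\delta^\pm$ differs from $\theta$ on a set of even size. It differs on a given set of size $i\ge2$ with probability at most $\Phi(-a\sqrt i)\le e^{-ia^2/2}/a$, and the loss is then $4a^2i$. Therefore
\[
\sup_{\theta\in\Theta^\pm}R(\theta,\delta^\pm)\le4a\sum_{i\ge2}\frac{i\mu^i}{i!}\le4a\mu^2e^\mu\to0 .
\]
Under the uniform prior on $\Theta^+\cup\Theta^-$, the coordinates are independent, and each coordinate of the posterior mean has the wrong sign with probability $\Phi(-a)$. The Bayes risk is thus at least
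\[
na^2\Phi(-a)\sim a^{1/4}/\sqrt{2\pi}\to\infty .
\]
So two sets can both have minimax risk tending to zero while that of their union tends to infinity.

\section{Discussion}
\label{S:discuss}

We have asked whether one estimator of a normal mean vector can match the best of several arbitrary ones at every parameter value. On sparse vectors, and on all of $\RR^n$, it can do so to first order exactly when the logarithm of the number of candidates is small compared with the square root of the minimax risk. Theorem~\ref{thm:price} gives the whole transition. In terms of risk, then, there is no need to choose between a minimax guarantee, good performance at particular signals, and domination of $X$.

The main tool is identity \eqref{eq:identity}. It requires no smoothness of the candidates, because the passage to a hierarchical prior replaces them by posterior means, whose differences are gradients of log posterior odds. The parameter space enters only through a pilot. Theorem~\ref{thm:oracle} therefore applies to any class, such as a smoothness class or a set of low-rank matrices, for which a risk bound is known at twice the noise variance.

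Three questions remain open. The first is whether a comparable bound can be attained with polynomially many evaluations of the candidates. The second is the exact constant for fixed $M$, where our bounds differ by at most $\{5+o(1)\}\sigma$. The third is whether the pilot risk in Theorem~\ref{thm:oracle} can be replaced by the risk of the best candidate at the cost of a power of $\log n$. The parity example shows that some dependence on $n$ would be necessary.

\end{document}
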